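\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage[margin=25mm]{geometry}
\usepackage{amssymb,mathrsfs,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\setlist[enumerate]{label=(\roman*)}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\renewcommand{\phi}{\varphi}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\PMod}[1]{#1\text{-}\mathrm{PMod}}
\newcommand{\pres}[1]{\langle #1\rangle}

\title{A direct proof of filtered colimit elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
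Kawase proved that, over a base category satisfying the ascending chain condition, a class of models of a partial Horn theory is definable by relative judgments exactly when it is closed under products, closed subobjects and local retracts.
We give a short elementary proof of this theorem, including the generalized Birkhoff theorem on which the original proof depends.
The argument is Birkhoff's free algebra construction, applied to the disjoint union of the finite pieces of a model.
It uses the chain condition only for finitely presentable objects, and this weaker condition turns out to be necessary as well as sufficient for filtered colimit elimination.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

By Birkhoff's theorem \cite{Bir}, the equational classes of single-sorted algebras are those closed under products, subalgebras and quotients.
The same holds with finitely many sorts, while infinitely many sorts call for closure under directed unions as well \cite{ARV}.
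Kawase extended Birkhoff's theorem to partial Horn theories, at the price of requiring closure under filtered colimits \cite{KawB}.
He then showed that this requirement can be dropped when the base category satisfies the \emph{ascending chain condition} (ACC) \cite[Theorems 1.1 and 5.4]{KawF}.
We prove his theorem in the following form.

\begin{theorem}[Filtered colimit elimination]\label{thm:main}
Let $\rho\colon\bS\to\bT$ be a morphism of partial Horn theories, and suppose that the finitely presentable objects of $\PMod{\bS}$ satisfy ACC.
The following conditions on a replete full subcategory $\E\subseteq\PMod{\bT}$ are equivalent:
\begin{enumerate}
\item $\E$ is definable by $\rho$-relative judgments.
\item $\E$ is closed under products, $\bT$-closed subobjects and $U^\rho$-local retracts.
\item $\E$ is closed under products, $\bT$-closed subobjects, $U^\rho$-retracts and filtered colimits.
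\end{enumerate}
\end{theorem}

In \cite{KawF}, ACC is assumed for the whole category $\PMod{\bS}$.
Since ACC passes to full subcategories, Theorem~\ref{thm:main} contains that result, and Example~\ref{eg:algebras} shows that it is strictly more general.

The proof in \cite{KawF} gets from (ii) to (i) by way of (iii).
Given a directed diagram, it forms a limit over an auxiliary poset for each index and then takes the colimit of these limits.
To control this colimit, it uses an orthogonality description of closed monomorphisms and the relation between local retractions and filtered colimits of retractions.
It then invokes the generalized Birkhoff theorem \cite[Theorem 3.5]{KawB}.
The later infinitary treatment \cite{KawR} also rests on factorization systems and assumes ACC for the whole base category.

We go from (ii) to (i) directly.
Given a model $B$ of the judgments valid in $\E$, we list all finite pieces of the diagram of $U^\rho B$, rename their variables apart, and form the model in $\E$ presented by the whole list.
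By ACC there is one piece whose solvability implies that of all the others.
So a solution of finitely many pieces, this one among them, always extends to the whole list.
Hence every relation in the presented model comes from a finitary judgment, and the model maps to $B$ by a $U^\rho$-local retraction.
If the variables are not renamed apart, the same pieces give (iii)$\implies$(i) in a few lines.
We use no factorization system, orthogonality class or adjoint functor theorem, and no result of \cite{KawB,KawF}.

Several ingredients are old.
Lemma~\ref{lem:generic} is Birkhoff's construction of free algebras, and our proof of (iii)$\implies$(i) adapts the diagram argument for Mal'cev's theorem on quasivarieties \cite{Mal}; see \cite{She} for a recent account of both theorems by diagrams.
Lemma~\ref{lem:fp} is the usual description of finitely presentable objects, found for partial Horn theories in \cite[Section 2]{KawB}.
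Coproducts of small objects serve as objects of variables in Milius and Urbat's treatment of quantitative algebras \cite{MU}.
The use of ACC to select a maximal stage of a diagram is from \cite[Lemma 5.1]{KawF}.
What we add is the extension argument above, which applies this selection to the pieces of a single model.

Section~\ref{sec:prelim} fixes terminology.
Section~\ref{sec:pres} constructs models from presentations, and Section~\ref{sec:acc} extracts the one consequence of ACC that is needed.
Section~\ref{sec:main} contains the proof of the theorem and its converse.
The contributions are:
\begin{itemize}
\item a direct, self-contained proof of all the equivalences in Theorem~\ref{thm:main}, which also gives the HSP formula (Corollary~\ref{cor:hsp});
\item an exact criterion for filtered colimit elimination (Theorem~\ref{thm:converse}), which settles the question left open in \cite[Remark 5.17]{KawF}.
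\end{itemize}

\section{Preliminaries}\label{sec:prelim}

The definitions in this section are those of \cite{PV,KawF}.
Sorts may be empty, symbols may be nullary, and products include the empty product.

\subsection{Partial Horn theories}

A \emph{partial structure} for a many-sorted finitary signature interprets sorts as sets, function symbols as partial maps and relation symbols as relations.
A \emph{homomorphism} is a sorted total map preserving the relations and the defined values of the operations.
A \emph{Horn formula} is a finite conjunction of atomic formulas $\tau=\tau'$ and $R(\tau_1,\dots,\tau_n)$.
An atomic formula can hold only when all its terms are defined; thus $\tau=\tau$ says that $\tau$ is defined.
A \emph{Horn sequent} $\phi\vdash_{\vec x}\psi$ is valid in a structure if each assignment of the finite context $\vec x$ that satisfies $\phi$ satisfies $\psi$.
A \emph{partial Horn theory} $\bT$ is a set of such sequents, and $\PMod{\bT}$ is its category of models.

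A \emph{closed substructure} is a sorted subset closed under the operations wherever they are defined, with the induced structure.
Products and filtered colimits of structures are formed sort by sort.
An operation is defined, or a relation holds, in a product when this is so in every factor, and in a filtered colimit when this is so at some stage.
Induction on terms gives the following facts.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} Homomorphisms preserve defined values of terms and preserve Horn formulas. Terms and Horn formulas are evaluated in a closed substructure as they are in the ambient structure.
\item\label{F2} An assignment in a product satisfies a Horn formula if and only if all its components do.
\item\label{F3} The functor sending a structure to the set of tuples satisfying a given Horn formula-in-context preserves filtered colimits.
\end{enumerate}
Hence validity of a Horn sequent is inherited by closed substructures, products and filtered colimits.
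In particular, these constructions can be carried out inside $\PMod{\bT}$.

A monomorphism $A\to B$ of $\bT$-models is \emph{$\bT$-closed} if each relation of $A$, and the domain of each operation of $A$, is the inverse image of its counterpart in $B$.
Monomorphisms are injective (Remark~\ref{rem:mono}), so the $\bT$-closed subobjects are the closed substructures up to isomorphism.

\subsection{Relative judgments and local retracts}

Let $\bS$ and $\bT$ be theories over signatures $\Sigma$ and $\Sigma'$.
A \emph{theory morphism} $\rho\colon\bS\to\bT$ sends sorts to sorts and symbols to symbols, respecting arities, in such a way that the translated axioms of $\bS$ follow from $\bT$.
It induces a functor $U=U^\rho\colon\PMod{\bT}\to\PMod{\bS}$ with $(UM)_s=M_{s^\rho}$.
A tuple satisfies $\phi$ in $UM$ exactly when it satisfies the translation $\phi^\rho$ in $M$.

\begin{definition}
A \emph{$\rho$-relative judgment} is a sequent $\phi^\rho\vdash_{\vec x^\rho}\psi$, with $\vec x.\phi$ a Horn formula-in-context over $\Sigma$ and $\psi$ a Horn formula over $\Sigma'$ in the translated context.
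We call $\E$ \emph{definable} by such judgments if $\E=\PMod{(\bT+\bT')}$ for some set $\bT'$ of them.
\end{definition}

\begin{definition}
A morphism $Y\to X$ is a \emph{local retraction} if every morphism from a finitely presentable object to $X$ factors through it.
A $\bT$-model $B$ is a \emph{$U$-local retract} (resp.\ \emph{$U$-retract}) of $A$ if there is a morphism $p\colon A\to B$ of $\bT$-models such that $Up$ is a local retraction (resp.\ has a section).
\end{definition}

Every $U$-retract is a $U$-local retract.

\section{Presentations}\label{sec:pres}

\begin{definition}
A \emph{presentation} $P=(V,\Phi)$ consists of a sorted set $V$ of variables and a set $\Phi$ of Horn formulas in these variables.
It is \emph{finite} if $V$ and $\Phi$ are finite.
A \emph{solution} of $P$ in a model $M$ is an assignment $V\to M$ satisfying all of $\Phi$.
For a class $\K$ of models, a \emph{$\K$-consequence} of $P$ is a Horn formula in the variables $V$ that is satisfied by every solution of $P$ in every member of $\K$.
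\end{definition}

\begin{lemma}\label{lem:generic}
Let $\K$ be a class of models and $P=(V,\Phi)$ a presentation.
There are a closed substructure $A$ of a product of members of $\K$ and a solution $v$ of $P$ in $A$ with the following property.
If an assignment $b\colon V\to B$ in a model $B$ satisfies all $\K$-consequences of $P$, then there is a unique homomorphism $p\colon A\to B$ with $pv=b$.
\end{lemma}

\begin{proof}
For each Horn formula $\psi$ in $V$ that is not a $\K$-consequence, choose a solution $m_\psi$ of $P$ in some $M_\psi\in\K$ that violates $\psi$.
By \ref{F2}, the assignment $v=(m_\psi)_\psi$ in $\prod_\psi M_\psi$ satisfies exactly the $\K$-consequences of $P$, which include $\Phi$.
The values $\tau(v)$ of the terms defined at $v$ form a closed substructure $A$.

By \ref{F1}, the only candidate for $p$ is $\tau(v)\mapsto\tau(b)$.
Every Horn formula true at $v$ is true at $b$.
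Applied to the formulas $\tau=\tau'$, this shows that $p$ is total and well defined.
Applied to $f(\vec\tau)=\tau'$ and $R(\vec\tau)$, it shows that $p$ is a homomorphism.
\end{proof}

We call $(A,v)$ the \emph{generic solution} of $P$ over $\K$.
When $\K=\PMod{\bS}$, we write $\pres{P}$ for $A$.

\begin{definition}
The \emph{diagram} of an $\bS$-model $X$ is the presentation whose variables are the elements of $X$, with different sorts kept disjoint, and whose formulas are all Horn formulas true under the identity assignment.
A \emph{fragment} of $X$ is a finite presentation $P_i=(V_i,\Phi_i)$ contained in the diagram.
Its \emph{canonical solution} is the inclusion $V_i\to X$.
\end{definition}

The solutions of the diagram of $X$ in $Y$ are precisely the homomorphisms $X\to Y$.
The fragments form a nonempty directed set under inclusion, and their union is the diagram.

\begin{lemma}\label{lem:fp}
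The following hold in $\PMod{\bS}$.
\begin{enumerate}
\item Morphisms $\pres{P}\to Y$ correspond naturally to solutions of $P$ in $Y$. If $P$ is finite, then $\pres{P}$ is finitely presentable.
\item A morphism $q\colon Y\to X$ is a local retraction if the canonical solution of each fragment $P_i$ of $X$ lifts along $q$ to a solution of $P_i$ in $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The correspondence is given by Lemma~\ref{lem:generic} and \ref{F1}. Finite presentability then follows from \ref{F3}.

(ii) By (i), a cocone from the directed system $(\pres{P_i})_i$ to a model $Z$ is a compatible family of solutions of the fragments in $Z$, that is, a homomorphism $X\to Z$.
Thus $X$ is the colimit of this system.
A morphism from a finitely presentable object to $X$ therefore factors through some coprojection $\pres{P_i}\to X$, and by hypothesis this coprojection factors through $q$.
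\end{proof}

\begin{remark}\label{rem:mono}
For any theory, Lemma~\ref{lem:fp}(i) shows that the functor $M\mapsto M_s$ is representable: take one variable of sort $s$ and no formulas.
So monomorphisms of models are injective.
\end{remark}

\section{The ascending chain condition}\label{sec:acc}

Write $X\le Y$ if there is a morphism $X\to Y$.
A class of objects satisfies \emph{ACC} if it contains no infinite strictly ascending sequence for this preorder.
Each of its nonempty subsets then has a maximal member.

\begin{lemma}\label{lem:acc}
Suppose that the finitely presentable $\bS$-models satisfy ACC.
Then every $\bS$-model $X$ has a fragment $P_0$ such that, in any $\bS$-model where $P_0$ has a solution, every fragment of $X$ has a solution.
\end{lemma}

\begin{proof}
Choose $P_0$ so that $\pres{P_0}$ is maximal among the objects $\pres{P_i}$.
Given a fragment $P_i$, let $P_j=P_i\cup P_0$.
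Then $\pres{P_0}\le\pres{P_j}$, so maximality gives $\pres{P_i}\le\pres{P_j}\le\pres{P_0}$.
Now apply Lemma~\ref{lem:fp}(i).
\end{proof}

\section{Filtered colimit elimination}\label{sec:main}

For a presentation $P$ over $\Sigma$, the solutions of $P$ in $UM$ are the solutions of its translation $P^\rho$ in $M$.
We identify the two.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
{[(i)$\implies$(ii), (iii)]}
Validity of any Horn sequent is inherited by products, closed subobjects and filtered colimits.
Let $\phi^\rho\vdash_{\vec x^\rho}\psi$ be valid in $A$, and let $p\colon A\to B$ be such that $Up$ is a local retraction.
By Lemma~\ref{lem:fp}(i), a tuple satisfying $\phi^\rho$ in $B$ lifts to a tuple satisfying $\phi^\rho$ in $A$.
The lift satisfies $\psi$, and hence so does its image.
Thus $\E$ is closed under $U$-local retracts, and in particular under $U$-retracts.

\medskip
For the two converse implications, let $B$ be a $\bT$-model satisfying all the $\rho$-relative judgments that are valid throughout $\E$.
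These judgments form a set, so it suffices to show that $B\in\E$.
The assumption on $B$ can be restated as follows.
\begin{itemize}
\item[$(*)$] If $Q$ is a finite presentation over $\Sigma$, then every solution of $Q^\rho$ in $B$ satisfies all $\E$-consequences of $Q^\rho$.
\end{itemize}
Let $(P_i)_{i\in I}$ be the fragments of $UB$, with canonical solutions $b_i$.
Under either (ii) or (iii), generic solutions over $\E$ lie in members of $\E$.

\medskip
{[(ii)$\implies$(i)]}
Let $P$ be the disjoint union of the $P_i$, with variables renamed so that no two fragments share one.
The $b_i$ together form a solution $b$ of $P^\rho$ in $B$.
We claim that $b$ satisfies every $\E$-consequence $\psi$ of $P^\rho$.

Take the fragment $P_0$ of $UB$ given by Lemma~\ref{lem:acc}.
Let $Q$ be the finite part of $P$ made up of $P_0$ and the fragments that have a variable occurring in $\psi$.
Consider a solution of $Q^\rho$ in some $M\in\E$.
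It includes a solution of $P_0$ in $UM$, so each of the remaining fragments has a solution in $UM$.
As the variables are disjoint, the given solution extends to a solution of $P^\rho$, and therefore it satisfies $\psi$.
Thus $\psi$ is an $\E$-consequence of $Q^\rho$, and the claim follows from $(*)$.

Let $(A,v)$ be the generic solution of $P^\rho$ over $\E$.
By the claim, there is a morphism $p\colon A\to B$ with $pv=b$.
The restriction of $v$ to $P_i$ is a solution in $UA$ lifting $b_i$, so $Up$ is a local retraction by Lemma~\ref{lem:fp}(ii).
Since $A\in\E$, we obtain $B\in\E$.

\medskip
{[(iii)$\implies$(i)]}
Let $(A_i,v_i)$ be the generic solution of $P_i^\rho$ over $\E$.
For $P_i\subseteq P_j$, the restriction of $v_j$ solves $P_i^\rho$ in $A_j\in\E$, so a unique morphism $A_i\to A_j$ carries $v_i$ to this restriction.
By $(*)$, a unique morphism $A_i\to B$ carries $v_i$ to $b_i$.
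By uniqueness, these morphisms form a directed system with a cocone.
Let $A\in\E$ be its colimit and $p\colon A\to B$ the induced morphism.
The images of the $v_i$ in $A$ are compatible, so they glue to a solution of the diagram of $UB$, that is, to a morphism $s\colon UB\to UA$.
Since each $v_i$ is sent to $b_i$, we have $Up\circ s=\mathrm{id}$.
Hence $B\in\E$.
\end{proof}

ACC was used only in (ii)$\implies$(i), so the proof also gives the equivalence of (i) and (iii) for arbitrary $\bS$.
It yields the HSP formula too, without the commutation rules for closure operators used in \cite[Lemma 5.13]{KawF}.

\begin{corollary}\label{cor:hsp}
Suppose that the finitely presentable $\bS$-models satisfy ACC, and let $\K$ be any class of $\bT$-models.
A $\bT$-model satisfies all $\rho$-relative judgments valid throughout $\K$ if and only if it is a $U$-local retract of a $\bT$-closed subobject of a product of members of $\K$.
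\end{corollary}

\begin{proof}
The ``if'' part follows from (i)$\implies$(ii).
For the ``only if'' part, read the construction of $p\colon A\to B$ in (ii)$\implies$(i) with $\K$ in place of $\E$.
It uses no closure property, and $A$ has the required form by Lemma~\ref{lem:generic}.
\end{proof}

Following \cite[Definition 5.15]{KawF}, we say that $\bS$ \emph{admits filtered colimit elimination} if, for every $\rho\colon\bS\to\bT$, each $\E$ satisfying condition (ii) of Theorem~\ref{thm:main} is closed under filtered colimits.
Kawase showed that this forces ACC for finitely presentable objects when the morphism from the initial to the terminal model is a strong monomorphism \cite[Theorem 5.16]{KawF}, and he left open whether that ACC suffices.
Theorem~\ref{thm:main} shows that it does.
The extra hypothesis in the other direction can also be removed.

\begin{theorem}\label{thm:converse}
A partial Horn theory $\bS$ admits filtered colimit elimination if and only if its finitely presentable models satisfy ACC.
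\end{theorem}

\begin{proof}
Only necessity remains.
Let $X_0\to X_1\to\cdots$ be a chain of finitely presentable $\bS$-models such that $X_{n+1}\not\le X_n$ for all $n$.
Obtain $\bT$ from $\bS$ by adding a nullary relation symbol $R$ and no axioms, and let $\rho$ be the inclusion.
Let $\E$ consist of the $\bT$-models $M$ for which
\[
\bigl(X_n\le UM\text{ for all }n\bigr)\implies R\text{ holds in }M.
\]
The premise passes from a product to its factors, and from a closed subobject to the ambient model.
It also passes from a $U$-local retract of $A$ to $A$, because the $X_n$ are finitely presentable.
In all three cases the truth of $R$ passes in the opposite direction.
So $\E$ satisfies condition (ii).

Make each $X_n$ a $\bT$-model by declaring $R$ false.
It belongs to $\E$, since $X_{n+1}\not\le X_n$.
The colimit of the chain satisfies the premise, but $R$ is false in it.
Hence $\E$ is not closed under filtered colimits.
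\end{proof}

\begin{example}\label{eg:algebras}
Let $\bS$ be the theory of commutative unital $\bC$-algebras.
By the Nullstellensatz, every nonzero finitely presentable algebra maps to $\bC$, and $\bC$ maps to every algebra.
So the preorder $\le$ has just two equivalence classes of finitely presentable algebras, and $\bS$ admits filtered colimit elimination.
The whole category does not satisfy ACC.
Indeed, the chain $\bC(t_1)\to\bC(t_1,t_2)\to\cdots$ is strictly ascending, because a $\bC$-algebra homomorphism between fields cannot lower the transcendence degree.
\end{example}

\end{document}
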